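# Minimal models of quantum BV manifolds: one quantum correction, and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that every formal quantum Batalin–Vilkovisky manifold is the product of a contractible one and a minimal one. His minimal factor is a formal series that may have corrections of every order in ħ. We show that it can be taken to be a unimodular Poisson structure, independent of ħ, plus a single monomial. The monomial cannot be removed when it is nonzero. If the master function converges, then the minimal factor and the splitting symplectomorphism can be chosen convergent jointly in the fields and ħ, although the Feynman series for the effective action diverges in general. We determine exactly when two normal forms are isomorphic. For general quantum $L_\infty$-algebras we obtain an analogous normal form with Gevrey-1 dependence on ħ, and this order is optimal.

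## 1. Introduction

### 1.1. Setting

Let $\mathbb K$ be a field of characteristic zero. Let $V$ have even coordinates $x^1,\dots,x^n$ and odd coordinates $\xi_1,\dots,\xi_n$, denoted collectively by $w$. Put
$$\omega=\sum dx^i d\xi_i,\qquad \Delta=\sum \partial_{x^i}\partial_{\xi_i},\qquad \eta=\eta_V=\xi_1\cdots\xi_n ,$$
with $\eta=1$ if $n=0$. The odd Poisson bracket is $\{\,,\}$. Coordinates have *weight* 1 and ħ has weight 2. We treat three conventions for *degrees*.

* **(M)** Merkulov's setting [Me, §3.9]. Degrees are integers, $|\hbar|=2$ and $|x^i|+|\xi_i|=1$. Two transversal coordinate Lagrangians $L_1,L_2$ are fixed.
* **(Z)** Quantum $L_\infty$-algebras as in [DJP]. Degrees are integers, $|\hbar|=0$ and $|x^i|+|\xi_i|=-1$.
* **(Z/2)** Only parity is kept, as in [BM]. Degrees are read modulo 2.

Let $\mathcal O_\infty=\mathbb K[[w,\hbar]]$. For $\mathbb K=\mathbb R$ or $\mathbb C$ and $0\le s\le1$, let $\mathcal O_s$ consist of the series $\sum a_{\alpha k}w^\alpha\hbar^k$ such that
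$$|a_{\alpha k}|\le \Lambda^{1+|\alpha|+k}\,k!^{\,s}\quad\text{for some }\Lambda .$$
Thus $\mathcal O_0$ is the ring of convergent series and $\mathcal O_1$ is the Gevrey-1 class. The letter $\mathcal O$ denotes any one of these classes.

An **action** is an element $S\in\mathcal O$ of degree $|\hbar|$ such that
$$\hbar\Delta S+\tfrac12\{S,S\}=0,\qquad S=q+(\text{weight}\ge3),$$
where $q$ is a quadratic form in $w$. In (M) we also require $S|_{\hbar=0}$ to vanish on $L_1$ and $L_2$. The action is **minimal** if $q=0$.

An **isomorphism in $\mathcal O$** is a degree-preserving symplectomorphism $\Phi(w,\hbar)$ whose components lie in $\mathcal O$ and have no constant term. In (M) it must preserve $L_1$ and $L_2$ at $\hbar=0$. It acts by
$$S^\Phi=S\circ\Phi+\hbar\log J_\Phi,\qquad J_\Phi=\big(\operatorname{Ber}\Phi'/\operatorname{Ber}\Phi'(0,0)\big)^{1/2}.$$
This is the pullback of the semidensity $e^{S/\hbar}$, up to a constant factor. It takes actions to actions because $\Delta$ is invariant on semidensities [Kh]. In (M) with $\mathcal O=\mathcal O_\infty$, these are Merkulov's quantum BV manifolds and their symplectomorphisms.

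Given $q$, linear algebra provides an orthogonal decomposition $V=H\oplus C$; see [Me, proof of 3.10.5] and [DJP, §3.2]. There are homogeneous Darboux coordinates $z$ on $H$ and homogeneous linear coordinates $(u_a,y_a)$ on $C$ such that $\omega_C$ pairs the $u$'s only with the $y$'s, and
$$q=q(y),\qquad \{q,\cdot\}=\sum y_a\,\partial/\partial u_a .$$
In (M) each coordinate vanishes on one of $L_1,L_2$, and $u_a,y_a$ vanish on the same one. The pair $(C,q)$ is the *contractible factor*, and $H$ is the cohomology.

### 1.2. Known results

Merkulov's Main Theorem [Me, 3.10.5] says that in (M) every formal action is isomorphic to $q(y)+W(z,\hbar)$ with $W$ minimal. The case $H=0$ of the decomposition problem was studied earlier by Batalin and Tyutin [BT].

Chuang and Lazarev [CL] and Braun and Maunder [BM] constructed the minimal model, unique up to homotopy, as a Feynman series. Doubek, Jurčo and Pulmann [DJP, §4.3] proved the decomposition theorem in (Z), with $W$ equal to this effective action. In 2026, Cattaneo and Mnev [CM] gave two proofs that the BV pushforward is a quasi-isomorphism. Jurčo, Pulmann and Zika [JPZ] proved that all strict transfers to cohomology are homotopic.

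In these results the minimal model is a formal series with no bound on its loop order. Analytic decompositions are known at the classical level; see for example [Ch].

### 1.3. New results

**Theorem A (normal form).** *Let $\mathcal O$ be $\mathcal O_\infty$ or $\mathcal O_1$. In each setting, every action in $\mathcal O$ is isomorphic in $\mathcal O$ to*
$$q(y)+\pi(z)+\hbar\,c(\hbar)\,\eta_H ,\tag{1}$$
*where $\pi$ is independent of ħ, has order at least 3, and satisfies $\{\pi,\pi\}=0=\Delta\pi$.*

*In (M), $\pi$ is a unimodular Poisson structure, and the last term is a single monomial $\kappa\hbar^{\ell+1}\eta_H$ with $\kappa\in\mathbb K$ and $\ell=-|\eta_H|/2$. It is absent unless $\ell$ is a nonnegative integer.*

**Theorem B (convergence).** *In (M), Theorem A holds in $\mathcal O_0$: a convergent action is carried to a convergent normal form (1) by a convergent isomorphism.*

*In (Z) and (Z/2) the same holds if $|\eta_H|\ne0$ and $|\eta_V|\ne-1$. Without these conditions, there are convergent actions that split in no $\mathcal O_s$ with $s<1$.*

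For an isomorphism $\phi$ with linear part $A$, define $\nu(\phi)\in\mathbb K^\times$ by $\eta\circ A=\nu(\phi)\eta$.

**Theorem C (classification).** *Work in $\mathcal O_\infty$ or $\mathcal O_1$, or in $\mathcal O_0$ in setting (M).*

1. *If two split actions $q+W$ and $q'+W'$ are isomorphic, with $W,W'$ minimal, then $W$ and $W'$ are isomorphic.*
2. *The series $c$ in (1) is an invariant of the action, up to a nonzero constant factor. The minimal factor can be chosen independent of ħ if and only if $c=0$.*
3. *Let $H\neq0$. Two minimal normal forms $\pi+\hbar c\eta$ and $\pi'+\hbar c'\eta$ on $H$ are isomorphic if and only if there is an ħ-independent isomorphism $\phi$ with*
$$\pi'\circ\phi=\pi,\qquad \nu(\phi)c'=c,\qquad J_\phi=1+g(f)\,\Delta(f\eta).$$
*Here $f=\pi|_{\xi=0}$, and $g$ is some series in one variable, convergent unless $\mathcal O=\mathcal O_\infty$.*

If $\eta_H$ is even or $f=0$, the last condition simply says that $\phi$ has constant Berezinian.

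The formal case of C(1) is essentially the known uniqueness of minimal models. To my knowledge Theorems A and B and the rest of Theorem C are new. Theorem A strengthens Merkulov's theorem already in his own formal setting. His quasi-isomorphism of wheeled props [Me, 5.3] suggests that ħ might always be removable, and $\kappa$ is the exact obstruction to doing so on the minimal factor.

**Origin of the methods.** We use Moser's path method [Mo] throughout. Khudaverdian [Kh] found the coefficient of $\eta$ as the invariant of a closed invertible semidensity, with no classical action present. Lemma 3 is inspired by the microlocal description of the Brieskorn lattice [Br, Ph], and Proposition 5 is related to Vey's isochore Morse lemma [Ve]. Lemma 6 uses Euler-like vector fields as in [BLM]. The operator $P$ of Lemma 7 is the usual Gaussian expectation.

## 2. Isotopies

### 2.1. Operations in the classes $\mathcal O_s$

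A series lies in $\mathcal O_s$ exactly when
$$\|a\|_{r,\varepsilon}=\sum|a_{\alpha k}|\,r^{|\alpha|}\varepsilon^k/k!^{\,s}$$
is finite for some $r,\varepsilon>0$. For ħ-independent $a$ we write $\|a\|_r$. These norms are submultiplicative, since $(k+l)!\ge k!\,l!$. Hence $\mathcal O_s$ is closed under products, inversion of units, and substitution of series without constant term, including substitution into $\exp$ and $\log(1+\cdot)$. It is also closed under differentiation and under division of multiples of ħ by ħ.

A *family* is a series with coefficients in $\mathbb K[t]$. In $\mathcal O_s$ we require the defining bounds uniformly on some disc $|t|\le\varrho$ with $\varrho>1$. Families can be differentiated and integrated in $t$. Several parameters are allowed.

Let $Y_t$ be a family of degree-zero vector fields whose components have weight at least 2. On the ball $\|\phi-w\|_{r,r^2}\le r$, the map $\phi\mapsto Y_t\circ\phi$ has size $O(r^2)$ and Lipschitz constant $O(r)$. Picard iteration therefore shows that the flow of $Y_t$ is a family in $\mathcal O_s$. The same estimate gives the inverse function theorem. In $\mathcal O_\infty$ both iterations converge weight by weight.

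### 2.2. Hamiltonians

All commutators are graded. For a multiplication operator $a$,
$$[\Delta,a]=\Delta a+X_a,\qquad X_a=\sum_i\big(\partial_{\xi_i}a\;\partial_{x^i}+(-1)^{|a|}\partial_{x^i}a\;\partial_{\xi_i}\big).$$
For even $S$ we have $X_S=\{S,\cdot\}$. For odd $h$, the field $X_h$ is symplectic, has divergence $2\Delta h$, and satisfies $X_hS=X_Sh$.

A *Hamiltonian* is an element $h$ of degree $|\hbar|-1$ and weight at least 2. In (M) we require $h|_{\hbar=0}$ to vanish on $L_1$ and $L_2$. This is equivalent to tangency of $X_h$ to both at $\hbar=0$.

By the Poincaré lemma, a family of isomorphisms $\Phi_t$ with unipotent linear part is generated by Hamiltonians $h_t$, in the sense that $\partial_t(a\circ\Phi_t)=X_{h_t}(a\circ\Phi_t)$. Suppose $\Delta h_t$ has no constant term. Then $a_t=J_{\Phi_t}\cdot(a\circ\Phi_t)$ and $S_t=S^{\Phi_t}$ satisfy
$$\dot a_t=[\Delta,h_t]\,a_t,\qquad \dot S_t=\hbar\Delta h_t+X_{S_t}h_t .\tag{2}$$

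Conversely, Hamiltonians of weight at least 3 generate a family with $\Phi_0=\mathrm{id}$, namely the inverse of the flow of $-X_{h_t}$. In that case the equations (2) have unique solutions with given initial values, by induction on weight. So a family of actions satisfying (2) consists of isomorphic actions.

### 2.3. Amplitudes

Write an action as $S=F+\hbar\log\rho$, where $F=S|_{\hbar=0}$. The *amplitude* $\rho$ has degree 0 and constant term 1. Put
$$\mathcal Q=[\Delta,F],\qquad D=D_F=\hbar\Delta+\mathcal Q .$$
The master equation is equivalent to the two equations $\{F,F\}=0$ and $D\rho=0$.

In the ring $\mathbb K((\hbar))[[w]]$ we have $D=e^{-F/\hbar}\,\hbar\Delta\, e^{F/\hbar}$. Thus $D^2=0$, which gives $\mathcal Q^2=0=[\Delta,\mathcal Q]$. The operator $D$ has degree 1 and does not lower weight. Expanding gives
$$\hbar\Delta h+X_Sh=\rho^{-1}D(\rho h).\tag{3}$$

**Lemma 1.** *Two actions with the same $F$ and amplitudes $\rho_0,\rho_1$ are related by an isomorphism $\Phi\equiv\mathrm{id}\pmod\hbar$ in $\mathcal O$ if and only if $\rho_1-\rho_0\in D\mathcal O$.*

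*Proof.* Let $\rho_1-\rho_0=D\sigma$, with $\sigma$ of degree $-1$. Put $\rho_t=\rho_0+tD\sigma$ and $h_t=\hbar\sigma/\rho_t$. Since $\sigma$ is odd, it has weight at least 1. So $\rho_t$ is an amplitude and $h_t$ has weight at least 3. By (3), the family $F+\hbar\log\rho_t$ satisfies (2).

Conversely, the family $\Phi(w,t\hbar)$ joins the identity to $\Phi$. Its Hamiltonians have the form $\hbar k_t$. By (2) and (3), $\dot\rho_t=D(\rho_tk_t)$. Integrate over $t$. ∎

Let $\lambda(a)$ be the coefficient of the monomial $\eta$ in $a$, taken at $x=0$. It is a series in ħ, and $\lambda\circ\Delta=0$. Define
$$Z(S)=\lambda(e^{S/\hbar})\in\mathbb K((\hbar)),$$
and let $Z_+(S)$ be its part with nonnegative powers of ħ.

**Lemma 2.**

(a) *For every isomorphism $\Phi$, we have $Z(S^\Phi)=\nu(\Phi)Z(S)$ and $J_\Phi\cdot(\eta\circ\Phi)=\nu(\Phi)\eta$.*

(b) *If $f=F|_{\xi=0}$ is nonzero, then $Z(S)=0$.*

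*Proof.* (a) This is clear for linear $\Phi$, so assume the linear part is the identity. The family
$$\Phi^{(t)}=t^{-1}\Phi(tw,t^2\hbar)\tag{4}$$
joins the identity to $\Phi$ and has Hamiltonians of weight at least 3. By (2), $\mu_t=e^{S_t/\hbar}$ satisfies $\dot\mu_t=\Delta(h_t\mu_t)$. So $\lambda(\mu_t)$ is constant. Also $h_t\eta=0$, because $h_t$ is odd, and $\Delta\eta=0$. Hence the constant family $\eta$ solves the first equation in (2).

(b) Since $F-f$ is nilpotent, the component of $e^{S/\hbar}$ of top degree in $\xi$ is $e^{f/\hbar}b\,\eta$, with $b\in\hbar^{-n}\mathbb K[[x,\hbar]]$. This component is $\Delta$-closed, so $\hbar\,\partial_ib+b\,\partial_if=0$ for all $i$. If $b\ne0$, the lowest power of ħ gives $\partial_if=0$ for all $i$, and so $f=0$. ∎

## 3. Removing ħ

Put $\theta=\sum x^i\xi_i$. The operator $\mathcal N=[\Delta,\theta]$ multiplies the monomial $x^\alpha\xi_I$ by $|\alpha|+n-|I|$. This number vanishes only for the monomial $\eta$. Define $R=\theta\,\mathcal N^{-1}$ on all other monomials, set $R\eta=0$, and extend ħ-linearly. Since $\mathcal N$ commutes with $\Delta$ and $\theta$,
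$$a=\Delta Ra+R\Delta a+\lambda(a)\eta .\tag{5}$$
The operator $R$ preserves every class. Its values are multiples of $\theta$, so in (M) they vanish on $L_1$ and $L_2$.

Let $F$ be the classical part of an action in $\mathcal O$. Define
$$Ta=\frac{a-a|_{\hbar=0}}{\hbar},\qquad U=\exp(FT),\qquad G=U^{-1}RU .$$
Thus $Ua$ is the part of $e^{F/\hbar}a$ with nonnegative powers of ħ. Under the Borel transform $\hbar^k\mapsto t^k/k!$, it becomes the translation $t\mapsto t+F$.

**Lemma 3.** *The operators $U^{\pm1}$ and $G$ preserve $\mathcal O$. We have $U^{-1}\Delta U=TD$, and every $a\in\mathcal O$ satisfies*
$$a=D(TGa)+\Delta\big(Ga|_{\hbar=0}\big)+GTDa+U^{-1}\big(\lambda(Ua)\,\eta\big).\tag{6}$$

*Proof.* In $\mathcal O_\infty$ the series for $U^{\pm1}$ converges, because $F^j$ has order at least $2j$ in $w$.

For $s\le 1$, write $a=\sum a_k\hbar^k$ and $\tau=\|F\|_r$. The coefficient of $\hbar^k$ in $U^{\pm1}a$ is $\sum_j(\pm F)^ja_{k+j}/j!$. We have
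$$\frac1{j!\,k!^{\,s}}\le\binom{j+k}{j}\frac1{(j+k)!^{\,s}} .$$
The binomial theorem then gives $\|U^{\pm1}a\|_{r,\varepsilon}\le\|a\|_{r,\varepsilon+\tau}$. Since $\tau\to0$ as $r\to0$, the class is preserved.

The operator $T$ commutes with $\Delta$ and $F$, and $[[\Delta,F],F]=\{F,F\}=0$. Therefore
$$U^{-1}\Delta U=\Delta+T\mathcal Q=TD .$$
Conjugating (5) by $U$ gives
$$a=TDGa+GTDa+U^{-1}(\lambda(Ua)\eta).$$
Finally, $TDb=DTb+\Delta(b|_{\hbar=0})$ for every $b$. Taking $b=Ga$ gives (6). ∎

**Corollary 4.** *Let $F$ be convergent. Let $a\in\mathcal O_1$ be homogeneous with $Da\in\mathcal O_0$. Suppose only finitely many monomials $\hbar^k\eta$ have degree $|a|$. Then $a\in\mathcal O_0+D\mathcal O_1$.*

*Proof.* In (6), the first term lies in $D\mathcal O_1$. The second lies in $\mathcal O_1$ and is independent of ħ, so it converges. The third lies in $\mathcal O_0$ by Lemma 3. So does the fourth, because $\lambda(Ua)$ is a polynomial. ∎

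The hypothesis on degrees always holds in (M), since $|\hbar|\neq0$. In the other settings it means $|\eta|\ne|a|$.

**Proposition 5.** *Let $n\ge1$. Every action $S\in\mathcal O$ is isomorphic in $\mathcal O$ to $\pi+\hbar c\,\eta$, where $c=Z_+(S)$ and $\pi$ is independent of ħ. Moreover $\pi$ has the same quadratic part as $S$, and $\{\pi,\pi\}=0=\Delta\pi$.*

*Proof.* Apply (6) to the amplitude $\rho$. We have $D\rho=0$ and $\lambda(U\rho)=c$. By Lemma 2(b), either $c=0$ or $F\eta=f\eta=0$. In both cases $U^{-1}(c\eta)=c\eta$. Hence
$$\rho=D(TG\rho)+\rho_*+c\eta,\qquad \rho_*=\Delta(G\rho|_{\hbar=0}).$$
The series $\rho_*$ is independent of ħ. Its constant term is 1, since the other two summands have none. By Lemma 1, $S$ is isomorphic to $F+\hbar\log(\rho_*+c\eta)$.

Put $\beta=R(\rho_*-1)$, which has order at least 3. Since $\rho_*$ is $\Delta$-exact and $\lambda(1)=0$, formula (5) gives $\Delta\beta=\rho_*-1$. Set
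$$\rho_t=\rho_*-t\Delta\beta,\qquad h_t=-\beta/\rho_t .$$
The $h_t$ are ħ-independent Hamiltonians, and $\dot\rho_t=[\Delta,h_t]\rho_t$. Let $\psi$ be the isomorphism they generate at $t=1$. Then $J_\psi\cdot(\rho_*\circ\psi)=1$ by (2), and $J_\psi\cdot(\eta\circ\psi)=\eta$ by Lemma 2(a). With $\pi=F\circ\psi$, the action becomes
$$\pi+\hbar\log(1+c\eta)=\pi+\hbar c\eta .$$

Its master equation says that $\{\pi,\pi\}=0$ and
$$0=D_\pi(1+c\eta)=\Delta\pi+\Delta(c\,\pi\eta).$$
Pulling back $cF\eta=0$ by $\psi$ gives $c\,\pi\eta=0$. Hence $\Delta\pi=0$. ∎

In particular, every action with $F|_{\xi=0}\neq0$ is isomorphic to an ħ-independent one. Every action acquires this property after adding a contractible summand $y_1y_2$ with $y_1,y_2$ even.

## 4. Splitting

**Lemma 6.** *Let $F$ be the classical part of an action in $\mathcal O$. There is an ħ-independent isomorphism $\Psi$ in $\mathcal O$, with identity linear part, such that*
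$$F\circ\Psi=q(y)+F_H(z).$$
*The construction takes families with fixed $q$ to families. It gives $\Psi=\mathrm{id}$ when $F$ already has this form.*

*Proof.* Put $Q=X_F$, so $Q^2=0$. We first straighten $Q$ and then correct $\omega$.

*Step 1.* Set $v_a=Qu_a=y_a+\cdots$. Then $(z,u,v)$ are coordinates, and $Qv_a=0$. In these coordinates define
$$E=\Big[Q,\sum u_a\,\partial/\partial v_a\Big].$$
Then $[Q,E]=0$, $Eu=u$ and $Ev=v$. Also $Ez=p(z,u,v)$, where $p$ has order at least 2 and vanishes at $u=0$. Hence the equation
$$\partial_t\zeta=t^{-1}p(\zeta,tu,tv),\qquad \zeta|_{t=0}=z',$$
is regular at $t=0$, and §2.1 solves it. By uniqueness, $\zeta(t;z',u,v)=\zeta(1;z',tu,tv)$.

Define new coordinates $(z',u,v)$ by $z=\zeta(1;z',u,v)$. Differentiating the last identity at $t=1$ shows that in these coordinates
$$E=\sum(u_a\partial_{u_a}+v_a\partial_{v_a}).$$
Since $EQz'=QEz'=0$, the functions $Qz'$ depend only on $z'$. Thus
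$$Q=Q_H(z')+\sum v_a\,\partial_{u_a}.\tag{7}$$

*Step 2.* Let $\Sigma=\{u=v=0\}$. On $\Sigma$ we have $z=z'$ and $du=0$, so $\omega|_\Sigma=\omega_H(z')$. The field $Q$ preserves $\omega$ and is tangent to $\Sigma$. So $Q_H$ preserves $\omega_H(z')$. By (7), $Q$ therefore preserves
$$\omega'=\omega_H(z')+\omega_C(u,v).$$

The form $\alpha=\omega-\omega'$ is closed and $Q$-invariant. Its coefficients vanish at the origin, and its pullback to $\Sigma$ is zero. So it is a sum of eigenvectors of $\mathrm{Lie}_E$ with positive integer eigenvalues. Put $\beta=\iota_E\,\mathrm{Lie}_E^{-1}\alpha$. Then $d\beta=\alpha$, the form $\beta$ is $Q$-invariant, and its coefficients have order at least 2.

Define $Y_t$ by $\iota_{Y_t}(\omega'+t\alpha)=-\beta$. This field commutes with $Q$ and has components of order at least 2. Its time-one flow $\chi$ preserves $Q$ and satisfies $\chi^*\omega=\omega'$.

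In the coordinates $(\hat z,\hat u,\hat y)=(z',u,v)\circ\chi^{-1}$, the form $\omega$ is standard and $Q$ has the form (7). The Hamiltonian field of $F-q(\hat y)$ annihilates $\hat u$ and $\hat y$. Hence $F-q(\hat y)$ depends only on $\hat z$.

*Step 3: the Lagrangians in (M).* Let $L$ be $L_1$ or $L_2$. Since $F|_L=0$, the field $Q$ is tangent to $L$. So $L$ has the same equations in $(z,u,v)$ as in $(z,u,y)$. It follows that $E$ and the field $t^{-1}p(z,tu,tv)\partial_z$ are tangent to $L$. Thus $L$ has these same equations in $(z',u,v)$. The forms $\omega'$, $\alpha$ and $\beta$ therefore pull back to zero on $L$. So $L$ is Lagrangian for $\omega'+t\alpha$, and $Y_t$ is tangent to it.

All steps work in families, by §2.1. If $F$ is already split, then $v=y$, $p=0$ and $\alpha=0$. ∎

For $F=q+F_H$ we have $D=D_H+D_C$, where $D_H=D_{F_H}$ and
$$D_C=\delta+\hbar\Delta_C,\qquad \delta=\sum y_a\partial_{u_a}.$$

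**Lemma 7.** *Let $\mathcal O$ be $\mathcal O_\infty$ or $\mathcal O_1$. There are operators $P$ and $K$ on $\mathcal O$, depending only on $(C,q)$, such that*
$$1-P=DK+KD,\qquad PD=D_HP .$$
*The operator $P$ is a weight-preserving projection onto the series in $(z,\hbar)$, and it is linear over them. Modulo ħ it is restriction to $H$.*

*Proof.* Put $\delta^*=\sum u_a\partial_{y_a}$. Then $E_C=[\delta,\delta^*]$ is the Euler field of $C$. Let $P_0$ be restriction to $H$. Let $K_0=\delta^*E_C^{-1}$ on $\ker P_0$, and let $K_0=0$ on series in $(z,\hbar)$. Then $[\delta,K_0]=1-P_0$.

The operator $B=\frac12[\delta^*,\Delta_C]$ is even, of second order, and has constant coefficients. Since $[\delta,\Delta_C]=0$ and $[E_C,\Delta_C]=-2\Delta_C$, the Jacobi identity gives $[B,\delta]=\Delta_C$. Hence $D_C=e^{\hbar B}\delta e^{-\hbar B}$. Set
$$P=P_0e^{-\hbar B},\qquad K=e^{\hbar B}K_0e^{-\hbar B}.$$
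These operators involve only the variables on $C$, so they graded-commute with $D_H$. The stated identities follow.

It remains to show that $e^{\pm\hbar B}$ preserves $\mathcal O_1$. Let $m$ be the sum of the absolute values of the coefficients of $B$. The inequality $d!/(d-2j)!\le(2j)!\,2^d$ gives
$$\|B^jb\|_r\le(2j)!\,(m/r^2)^j\,\|b\|_{2r}$$
for ħ-independent $b$. Since $(2j)!/(j!\,(j+k)!)\le4^j/k!$, we obtain for $s=1$
$$\|e^{\pm\hbar B}a\|_{r,\varepsilon}\le\|a\|_{2r,\varepsilon}\sum_j(4m\varepsilon/r^2)^j .$$
This is finite when $r$ and then $\varepsilon$ are chosen small. ∎

**Proof of Theorem A.** By Lemma 6 we may assume $S=q+F_H+\hbar\log\rho$. Lemma 7 gives $\rho=P\rho+DK\rho$, and $P\rho$ is an amplitude on $H$. By Lemma 1, $S$ is isomorphic to $q+W$, where $W=F_H+\hbar\log P\rho$.

If $H=0$, this already has the form (1). Otherwise apply Proposition 5 to $W$. In (M), the series $c\,\eta_H$ has degree zero, which forces $c=\kappa\hbar^\ell$ with $2\ell+|\eta_H|=0$. ∎

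**Proof of Theorem B.** Let $S\in\mathcal O_0$. Lemma 6 is convergent, so we may assume $S=q+F_H+\hbar\log\rho$ with $\rho\in\mathcal O_0$.

The series $P\rho\in\mathcal O_1$ is $D_H$-closed and has degree 0. Corollary 4, applied on $H$, gives
$$P\rho=\bar\rho+D_H\sigma_1,$$
with $\bar\rho(z,\hbar)$ convergent and $\sigma_1(z,\hbar)\in\mathcal O_1$ of degree $-1$. Then $\bar\rho$ is an amplitude, and
$$\rho-\bar\rho=D\sigma,\qquad \sigma=K\rho+\sigma_1\in\mathcal O_1 .$$

The left side converges. Corollary 4, now applied on $V$ in degree $-1$, gives $\sigma'\in\mathcal O_0$ with $D\sigma'=D\sigma$. By Lemma 1, $S$ is isomorphic in $\mathcal O_0$ to $q+F_H+\hbar\log\bar\rho$. If $H\ne0$, finish with Proposition 5 in $\mathcal O_0$.

The last assertion of Theorem B is Example 3 below. ∎

## 5. Proof of Theorem C

### Part 1

First let $\mathcal O$ be $\mathcal O_\infty$ or $\mathcal O_1$. Suppose $(q'+W')^\Phi=q+W$, and let $A$ be the linear part of $\Phi$. We join $\Phi$ to the identity and push this path forward with $P$.

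Pullback by $A$ intertwines $X_{q'}$ and $X_q$ on linear functions. So it respects their images $\langle y\rangle$ and their kernels $\langle y,z\rangle$. Let $m_t$ be the symplectic scaling $(u,z,y)\mapsto(tu,z,t^{-1}y)$, on either space. Then $A_t=m_tAm_t^{-1}$ is polynomial in $t$, satisfies $q'\circ A_t=q$, and is block diagonal at $t=0$. In (M) it preserves both Lagrangians.

Use $A_0$ to identify the two spaces with their splittings. Now $q'=q$, $A_0=\mathrm{id}$, and $A_t$ is unipotent.

With $\Phi^{(t)}$ as in (4), the family $\Phi_t=A_tA^{-1}\Phi^{(t)}$ joins the identity to $\Phi$ and has linear part $A_t$. Apply Lemma 6 to the classical parts of the actions $(q+W')^{\Phi_t}$. The resulting family $\Psi_t$ is the identity at $t=0$ and $t=1$. Replacing $\Phi_t$ by $\Phi_t\circ\Psi_t$, we get a family
$$S_t=q+F_t(z)+\hbar\log\rho_t$$
from $q+W'$ to $q+W$.

Let $h_t$ be its Hamiltonians and $h_t^{(2)}$ their quadratic parts. The field of $h^{(2)}_t$ annihilates $y$ and maps $z$ into $\langle y\rangle$. So $h^{(2)}_t$ contains only terms of the types $yy$ and $yz$. In particular $\Delta h_t^{(2)}=0$. Also $Ph_t^{(2)}=0$, because $Bh_t^{(2)}$ is an odd constant. By (2) and (3),
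$$\rho_t\dot F_t+\hbar\dot\rho_t=D_{q+F_t}(\rho_th_t).$$

Put $\bar\rho_t=P\rho_t$ and $\bar h_t=P(\rho_th_t)/\bar\rho_t$. Applying $P$ gives
$$\bar\rho_t\dot F_t+\hbar\,\partial_t\bar\rho_t=D_{F_t}(\bar\rho_t\bar h_t).$$
The series $\bar h_t$ has weight at least 3 and equals $h_t|_H$ modulo ħ, so it is a Hamiltonian. Thus the actions $F_t+\hbar\log\bar\rho_t$ satisfy (2). They join $W'$ to $W$, which are therefore isomorphic.

Now consider $\mathcal O_0$ in (M). We have just obtained an isomorphism $\Theta$ in $\mathcal O_1$ with $(W')^\Theta=W$. Its value at $\hbar=0$ converges. After applying that value to $W'$, we may assume $\Theta\equiv\mathrm{id}\pmod\hbar$. By Lemma 1, the two convergent amplitudes differ by an element of $D\mathcal O_1$. By Corollary 4, they differ by an element of $D\mathcal O_0$. Lemma 1 now gives a convergent isomorphism.

### Part 2

If $H=0$, the only isomorphism of $H$ is the identity, and Part 1 gives the claim.

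If $H\ne0$, then $Z(\pi+\hbar c\eta)=\lambda(e^{\pi/\hbar})+c$. The first summand has only negative powers of ħ. So $c=Z_+(\pi+\hbar c\eta)$, and invariance follows from Part 1 and Lemma 2(a).

Finally, an ħ-independent minimal action is itself a normal form with $c=0$.

### Part 3

We work on $H$ with $F=\pi$. Since $\Delta\pi=0$, we have $\mathcal Q=X_\pi$ and $D1=0$.

For $b=\sum b_k\hbar^k$, put $g(t)=\sum b_k(-t)^k/k!$. Lemma 3 gives $TDU^{-1}(b\eta)=U^{-1}\Delta(b\eta)=0$. So $DU^{-1}(b\eta)$ is independent of ħ. Evaluating it at $\hbar=0$ gives
$$DU^{-1}(b\eta)=\mathcal Q\big(g(f)\eta\big)=g(f)\,\Delta(f\eta).\tag{8}$$
The last equality holds because every term of $\pi-f$ contains at least two $\xi$'s.

By Lemma 2(a), an ħ-independent $\phi$ with $\pi'\circ\phi=\pi$ and $\nu(\phi)c'=c$ satisfies
$$(\pi'+\hbar c'\eta)^\phi=\pi+\hbar\log(J_\phi+c\eta).\tag{9}$$

*Sufficiency.* Let $\phi$ and $g$ be as in the statement. Discard the terms of $g$ that do not contribute in degree zero. The corresponding $b$ lies in $\mathcal O$: a convergent $g$ gives $b\in\mathcal O_1$, and in (M) $b$ is a monomial. By (8), $J_\phi-1\in D\mathcal O$. Now (9) and Lemma 1 give the isomorphism.

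*Necessity.* Suppose $(\pi'+\hbar c'\eta)^\Phi=\pi+\hbar c\eta$, and put $\phi=\Phi|_{\hbar=0}$. Then $\pi'\circ\phi=\pi$, and $\nu(\phi)c'=c$ by Lemma 2(a). By (9) and Lemma 1, $J_\phi-1=D\sigma$ for some $\sigma$ of degree $-1$.

Since $TD\sigma=0$, formulas (6) and (8) give
$$J_\phi=J_0-\Delta\mathcal Q\gamma,\qquad J_0=1+g(f)\Delta(f\eta),\qquad \gamma=G\sigma|_{\hbar=0},$$
where $g$ corresponds to $b=\lambda(U\sigma)$.

Put $\rho_t=J_\phi+t\Delta\mathcal Q\gamma$. Both $J_\phi$ and $J_0$ are $D$-closed and independent of ħ. So $\Delta\rho_t=0=X_\pi\rho_t$. Define
$$h_t=\mathcal Q\gamma/\rho_t=X_\pi(\gamma/\rho_t).$$
The series $\gamma$ is $\theta$ times an odd series. Hence $h_t$ has order at least 3, and in (M) it vanishes on both Lagrangians.

We have $X_{h_t}\pi=X_\pi h_t=0$ and $\dot\rho_t=[\Delta,h_t]\rho_t$. So the isomorphism $\psi$ generated at $t=1$ preserves $\pi$, has identity linear part, and satisfies $J_{\phi\circ\psi}=J_0$. The map $\phi\circ\psi$ has the required properties. ∎

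## 6. Examples

**Example 1: the monomial is needed, at any loop order.** In (M), fix $\ell\ge0$ and take $n=2$, with $|\xi_1|=1$ and $|\xi_2|=-1-2\ell$. Then
$$S=\hbar^{\ell+1}\xi_1\xi_2$$
is a minimal action with $Z(S)=\hbar^\ell$. By Lemma 2(a), it is not isomorphic to any ħ-independent action.

In the next two examples $q=-y_1y_2$, where $y_1,y_2$ are even with conjugates $\xi_1,\xi_2$. For a function $a(y)$,
$$D_C(\xi_1a)=\hbar\,\partial_1a-y_2a,\qquad D_C(\xi_2a)=\hbar\,\partial_2a-y_1a .$$
Since $PD_C=0$, the Gaussian expectation is $P(y_1^iy_2^j)=\delta_{ij}\,j!\,\hbar^j$.

**Example 2: the Feynman series diverges in Merkulov's setting.** In (M), take even coordinates $y_1,y_2,z$ of degrees $0,2,-2$. Let $y_1,z$ vanish on $L_1$, and let $y_2$ vanish on $L_2$. Then
$$S=-y_1y_2+y_1^2y_2+z\,y_2^2$$
is an action, since it involves no odd coordinate. It is the cubic action of a three-dimensional dg unimodular Lie 1-bialgebra, as in [Me, §6.2]. Its Feynman effective action satisfies
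$$e^{W_{\rm eff}/\hbar}=\sum_{j,k}\frac{z^k\,P(y_1^{2j}y_2^{j+2k})}{j!\,k!\,\hbar^{j+k}}=\sum_k\frac{(4k)!}{(2k)!\,k!}\,(z\hbar)^k .$$
This series diverges. So the effective action of [Me, §6], [BM] and [DJP] cannot serve as the minimal factor in Theorem B. Here the degrees force $\pi=0$ and $c=0$, and Theorem B shows that $S$ is convergently isomorphic to $-y_1y_2$.

**Example 3: Gevrey order 1 is optimal in (Z) and (Z/2).** Take $y_1,y_2$ of degree 0 and the convergent action
$$S=-y_1y_2-\hbar\log(1-y_1y_2).$$
Here $H=0$ and $P\rho=\sum k!\,\hbar^k$. Suppose an isomorphism in $\mathcal O_s$ splits $S$. Then the minimal factor $W$ lies in $\mathcal O_s$. By Theorem C(1) in the formal class, $e^{W/\hbar}=\sum k!\,\hbar^k$. This series lies in no $\mathcal O_s$ with $s<1$.

## References

[BT] I. A. Batalin, I. V. Tyutin, *General solution of quantum master equation in finite-dimensional case*, arXiv:hep-th/9709184.

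[BM] C. Braun, J. Maunder, *Minimal models of quantum homotopy Lie algebras via the BV-formalism*, arXiv:1703.00082.

[Br] E. Brieskorn, *Die Monodromie der isolierten Singularitäten von Hyperflächen*, Manuscripta Math. 2 (1970).

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019).

[CM] A. S. Cattaneo, P. Mnev, *BV pushforward as a quasi-isomorphism*, arXiv:2605.30558.

[Ch] E. Cheung, *Quantum BV $\mathcal L_\infty$-algebras I: Derived geometric foundations*, arXiv:2507.09438.

[CL] J. Chuang, A. Lazarev, *Feynman diagrams and minimal models for operadic algebras*, J. London Math. Soc. 81 (2010).

[DJP] M. Doubek, B. Jurčo, J. Pulmann, *Quantum $L_\infty$ algebras and the homological perturbation lemma*, arXiv:1712.02696.

[JPZ] B. Jurčo, J. Pulmann, M. Zika, *Homotopies in Batalin–Vilkovisky formalism*, arXiv:2606.30965.

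[Kh] H. M. Khudaverdian, *Semidensities on odd symplectic supermanifolds*, arXiv:math/0012256.

[Me] S. A. Merkulov, *Wheeled pro(p)file of Batalin–Vilkovisky formalism*, arXiv:0804.2481.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

[Ph] F. Pham, *Singularités des systèmes différentiels de Gauss–Manin*, Birkhäuser, 1979.

[Ve] J. Vey, *Sur le lemme de Morse*, Invent. Math. 40 (1977).
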